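\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=32pt}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathbb E}\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}
\newcommand{\infl}{\rightarrowtail}\newcommand{\defl}{\twoheadrightarrow}
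\newcommand{\lp}{{}^{\perp}}
\newcommand{\Etwo}{\textbf{(E2)}}\newcommand{\gCP}{\textbf{(gCP)}}\newcommand{\Sw}{\textbf{(S)}}
\DeclareMathOperator{\thick}{thick}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\silt}{silt}\DeclareMathOperator{\rigid}{rigid}
\DeclareMathOperator{\fmod}{mod}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\title[Verdier quotients and silting reduction]{Verdier quotients and silting reduction of extriangulated categories without approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extriangulated category, 0-Auslander category, Verdier quotient, three-arrow calculus, silting reduction, Bongartz completion}
\subjclass[2020]{18E35, 18G80, 16E35}

\begin{document}

\begin{abstract}
We give a condition on second extensions under which the Verdier quotient of an extriangulated category $\cC$ by a thick subcategory is extriangulated. It holds for every thick subcategory of a hereditary category. In particular, 0-Auslander extriangulated categories are closed under arbitrary Verdier quotients.
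For any rigid subcategory $\cR$ of any $\cC$, we show that the reduction $(\cR^\perp\cap\lp\cR)/[\cR]$ embeds fully faithfully in $\cC/\thick(\cR)$. The embedding is an equivalence precisely when Børve's condition \gCP{} holds, and no projectives or injectives are needed. The silting subcategories containing $\cR$ correspond to those of the reduction as soon as there is at least one of the former.
Finally, we exhibit an exceptional module over an algebra of global dimension two whose Verdier quotient has no compatible extriangulation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Silting reduction studies the silting subcategories containing a given rigid subcategory $\cR$ by passing to the Verdier quotient by $\thick(\cR)$. It was introduced for triangulated categories by Aihara--Iyama \cite{AI12}. Iyama--Yang \cite{IY18,IY20} showed that, if suitable approximations exist, the quotient is an ideal quotient of a subcategory. Versions for the extriangulated categories of Nakaoka--Palu \cite{NP19} were given by Liu--Zhou--Zhou--Zhu \cite{LZZZ21}, Pan--Zhu \cite{PZ24} and Børve \cite{Bor24}. The last of these underlies the construction of picture categories in \cite{Bor24,BK26}.

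\subsection{}\label{intro:borve}
Let $\cR$ be a rigid subcategory of an extriangulated category $(\cC,\E)$. Put $\cZ_\cR=\cR^\perp\cap\lp\cR$ and $\overline\cC_\cR=\cZ_\cR/[\cR]$, in the notation of \S\ref{notation}. The Verdier localization $L$ induces a functor
\[
\Phi\colon\overline\cC_\cR\longrightarrow\cC/\thick(\cR).
\]
Børve's condition \gCP{} amounts to asking that every $x\in\cC$ admit conflations
\begin{equation}\label{eq:gCP}
x\infl w\defl u\quad(w\in\cR^\perp,\ u\in\cR^\vee)\qquad\text{and}\qquad v\infl w'\defl x\quad(w'\in\lp\cR,\ v\in\cR^\wedge),
\end{equation}
see \cite[\S6.7]{Bor24}. The main result of that paper \cite[Theorem 6.13]{Bor24} assumes \gCP{} and the existence of enough projectives or injectives. It concludes that $\Phi$ is an equivalence, that $\cC/\thick(\cR)$ is therefore extriangulated, and that $L$ induces bijections on rigid and on silting subcategories. It also shows that the quotient is 0-Auslander if $\cC$ is 0-Auslander and admits Bongartz completions.

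\subsection{}
In that argument the extriangulation of the quotient is obtained from the equivalence. The general alternative is the localization theorem of Nakaoka--Ogawa--Sakai \cite[Theorem 3.5]{NOS22}, which requires a multiplicative system. Gorsky--Nakaoka--Palu proved that heredity passes to a Verdier quotient provided that the hypotheses of that theorem hold \cite[Theorem 2.11]{GNP23}. These hypotheses already fail in type $A_3$ (Example~\ref{eg:A3}). Mochizuki--Ogawa \cite{MO25} localize at extension-closed subcategories, but they first shrink the extriangulation, and so in general they invert different morphisms.

We construct the extriangulation of the Verdier quotient directly, with neither approximations nor a multiplicative system. We then determine what role the hypotheses in \S\ref{intro:borve} play.

\subsection{Summary of results}
After the preliminaries of \S\ref{sec:extri}, we describe Verdier quotients by three-arrow fractions in \S\ref{sec:loc}. In \S\ref{sec:main} we impose the following condition on a thick subcategory $\cN\subseteq\cC$.

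\subsubsection*{Condition \Etwo}
If $x$ or $y$ lies in $\cN$, then every element of $\E^2(x,y)$ is a product $\alpha\beta$ with $\beta\in\E(x,n)$ and $\alpha\in\E(n,y)$ for some $n\in\cN$.

\begin{announce}{thm:loc}
If $\cN$ satisfies \Etwo, then $\cC/\cN$ is extriangulated, and $L\colon\cC\to\cC/\cN$ is the universal extriangulated functor annihilating $\cN$.
\end{announce}

The condition holds if $\cC$ is triangulated or hereditary, if $\cN$ is biresolving, and if $\cN=\thick(\cR)$ with $\cR$ satisfying \gCP. Silting reduction is treated in \S\ref{sec:silt}.

\begin{announce}{thm:silt}
Let $\cR$ be any rigid subcategory of any extriangulated category $\cC$.
\begin{enumerate}
\item The functor $\Phi$ is fully faithful. The object $Lx$ lies in its essential image if and only if $x$ admits the conflations \eqref{eq:gCP}. Thus $\Phi$ is an equivalence if and only if \gCP{} holds.
\item If \gCP{} holds, then $\Phi$ is an extriangulated equivalence, and $L$ induces a bijection $\rigid_\cR(\cC)\to\rigid(\cC/\thick(\cR))$ and a poset isomorphism $\silt_\cR(\cC)\to\silt(\cC/\thick(\cR))$.
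\item If $\cR$ is contained in some silting subcategory, then $\rigid_\cR(\cC)\cong\rigid(\overline\cC_\cR)$ and $\silt_\cR(\cC)\cong\silt(\overline\cC_\cR)$, whether or not \gCP{} holds.
\end{enumerate}
\end{announce}

In \S\ref{sec:her} we remove both rigidity and Bongartz completions from the statement on 0-Auslander categories.

\begin{announce}{thm:her}
The Verdier quotient of a hereditary (resp.\ 0-Auslander) extriangulated category by an arbitrary thick subcategory is a hereditary (resp.\ 0-Auslander) extriangulated category. For a rigid subcategory $\cR$ of a 0-Auslander category, the existence of Bongartz completions is necessary and sufficient for $\Phi$ to be an equivalence, and also for $L$ to induce a bijection on silting subcategories.
\end{announce}

One would like $\cC/\thick(\cR)$ to be extriangulated for every rigid $\cR$. We show in \S\ref{sec:counter} that this is false, and that global dimension one is the largest for which no hypothesis is needed.

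\begin{announce}{thm:counter}
There are a finite-dimensional algebra $\Lambda$ of global dimension two and a rigid module $r$ such that $\fmod(\Lambda)/\thick(r)$ has no extriangulation, not even a weak one, for which $L$ is extriangulated.
\end{announce}

\subsection{Notation and conventions}\label{notation}
Categories are small. Subcategories of additive categories are full, contain $0$, and are closed under finite direct sums and retracts. We do not assume that idempotents split. The letter $k$ denotes a field in the examples.

A subcategory is \emph{thick} if it is closed under extensions, cones and cocones. We write $\cX^\perp$ for the subcategory of objects $y$ with $\E^i(\cX,y)=0$ for all $i\ge1$, and define $\lp\cX$ dually. The closure of $\cX$ under extensions and cocones (resp.\ cones) is $\cX^\vee$ (resp.\ $\cX^\wedge$). A subcategory $\cR$ is \emph{rigid} if $\cR\subseteq\cR^\perp$, and \emph{silting} if moreover $\thick(\cR)=\cC$. The sets of such subcategories are $\rigid(\cC)$ and $\silt(\cC)$, and a subscript $\cR$ selects those containing $\cR$. We order $\silt(\cC)$ by setting $\cT\ge\cT'$ if $\cT'\subseteq\cT^\perp$.

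An \emph{$\cX$-inflation} is an inflation with cone in $\cX$. An \emph{$\cX$-deflation} is a deflation with cocone in $\cX$.

\section{Extriangulated categories}\label{sec:extri}

\subsection{}\label{axioms}
We write $f\delta$ and $\delta h$ for $f_*\delta$ and $h^*\delta$. An \emph{extriangle} $T$ is a conflation $a\xrightarrow{i}b\xrightarrow{p}c$ together with the \emph{class} $\delta\in\E(c,a)$ that it realizes. A morphism $(f,g,h)\colon T\to T'$ is a morphism of sequences with $f\delta=\delta'h$. Every pair $(f,h)$ satisfying this equation extends to such a morphism.

Suppose that an additive category is given with a biadditive functor $\E$ and a realization of each extension, unique up to isomorphism of the middle term. By \cite[\S4.1]{HLN21}, in the form of \cite[Definition 2.4 and Remark 2.5]{NOS22}, these data form an extriangulation precisely when the following axioms and their duals hold.
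\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item For each extriangle $T$, the sequence $\cC(-,a)\to\cC(-,b)\to\cC(-,c)\to\E(-,a)$ is exact.
\item The element $0\in\E(0,a)$ is realized by $a\xrightarrow{1}a\to0$.
\item Given $T$, a morphism $f\colon a\to a'$, and a realization $a'\xrightarrow{i'}b'\xrightarrow{p'}c$ of $f\delta$, there is a morphism of extriangles $(f,g,1)$ such that $a\xrightarrow{\binom if}b\oplus a'\xrightarrow{(g\ -i')}b'$ realizes $\delta p'$.
\item Composites of inflations are inflations.
\end{enumerate}
Omitting \textbf{(C4)} and its dual defines a \emph{weak} extriangulation.

\subsection{}\label{higher}
The higher extension functors $\E^i$ are the tensor powers of the bimodule $\E$, with $\E^0=\cC(-,-)$ \cite[\S3]{GNP21}. They carry an associative product, which we write like composition. Each element of $\E^{i+j}(x,y)$ is a single product $\alpha\beta$ with $\beta\in\E^j(x,z)$ and $\alpha\in\E^i(z,y)$ for some $z$. An extriangulated functor induces maps in all degrees that respect products. Each extriangle gives long exact sequences in both variables, whose connecting maps are multiplication by its class \cite[Theorem 3.5]{GNP21}. None of this requires projectives or injectives.

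\subsection{}\label{diagrams}
We use the following facts about an extriangle $T$, and their duals.
\begin{enumerate}[label=\textbf{(D\arabic*)}]
\item For $f\colon a\to a'$ there is a morphism $(f,g,1)$ from $T$ to an extriangle of class $f\delta$, which we call a \emph{pushout}. If $f$ is an inflation, then $g$ can be chosen to be an inflation with the same cone. If $f$ is a deflation, then $g$ can be chosen to be a deflation with the same cocone.
\item For an inflation $g\colon b\to b'$ there is a morphism $(1,g,h)$ from $T$ to an extriangle with inflation $gi$, where $h$ is an inflation with the same cone as $g$.
\item If $f\colon b\to x$ is such that $fi$ factors through an object $w$, then $f$ factors through an object $w'$ admitting a conflation $w\infl w'\defl c$.
\end{enumerate}
The first two follow from \cite[(ET4) and Proposition 3.15]{NP19}. For \textbf{(D3)}, apply \textbf{(C3)} to the morphism $a\to w$ and use the dual of \textbf{(C1)}.

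Let $\cM$ be extension-closed. By \textbf{(D2)}, the $\cM$-inflations are closed under composition. By \textbf{(D3)}, they are epimorphisms in $\cC/[\cM]$. Dually, the $\cM$-deflations are closed under composition and are monomorphisms in $\cC/[\cM]$.

\section{Localization}\label{sec:loc}

\subsection{}
Fix a thick subcategory $\cN\subseteq\cC$. Let $\cS$ be the set of finite composites of $\cN$-inflations and $\cN$-deflations. The \emph{Verdier localization} is the functor $L\colon\cC\to\cQ=\cC/\cN=\cC[\cS^{-1}]$, which is the identity on objects. Two objects are \emph{linked} if a zigzag of morphisms in $\cS$ joins them. Unless more is specified, the letters $s,t$ denote $\cN$-inflations and the letters $d,e$ denote $\cN$-deflations. We omit $L$ when writing fractions.

The functor $L$ factors through $\cC/[\cN]$. Indeed, for $n\in\cN$ and $g\colon x\to n$, both $\binom10$ and $\binom1g$ are sections of the $\cN$-deflation $x\oplus n\to x$. Hence $L$ identifies $f=(f\ h)\binom10$ with $f+hg=(f\ h)\binom1g$. So $\cQ$ is also the localization of $\cC/[\cN]$ at the image of $\cS$.

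We consider the following condition, which implies that every morphism in $\cS$ has the form $ds$.
\begin{itemize}
\item[\Sw] Every composite $sd$ can be rewritten as $d's'$.
\end{itemize}
For hereditary $\cC$ this is \cite[Lemma 2.10]{GNP23}. It leads to a three-arrow calculus, an idea from homotopical algebra \cite{DHKS04,Tho11}. The additive version that we need has a short proof.

\subsection{Lemma}\label{lem:three}
Let $\cG$ be an additive category. Let $I$ and $D$ be sets of morphisms that contain the identities and are closed under composition. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item The members of $I$ are epimorphisms, and those of $D$ are monomorphisms.
\item If $s\in I$ and $f$ have the same source, then $tf=f's$ for some $t\in I$ and some $f'$, and one can take $f'\in D$ if $f\in D$. If $d\in D$ and $f$ have the same target, then $fe=df'$ for some $e\in D$ and some $f'$.
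\item $I\circ D\subseteq D\circ I$.
\end{enumerate}
Then $\cG[(I\cup D)^{-1}]$ and the localization functor are additive. Every morphism of the localization is of the form $s^{-1}fd^{-1}$ with $s\in I$ and $d\in D$. A morphism $f$ of $\cG$ becomes zero if and only if $sfd=0$ for some $s\in I$ and $d\in D$.

\begin{proof}
By (a) and (b), the set $I$ admits a calculus of left fractions \cite[\S I.2 and I.3.3]{GZ67}. So $\cG_1=\cG[I^{-1}]$ is additive, its morphisms are of the form $s^{-1}f$, and $f$ vanishes in $\cG_1$ exactly when some $tf$ is zero. It remains to show that $D$ admits a calculus of right fractions in $\cG_1$.

Suppose that $s^{-1}f$ and $d\in D$ have the same target. Write $sd=d's'$ by (c), and $fe=d'f'$ by (b). Then $(s^{-1}f)e=d(s'^{-1}f')$, which is the Ore condition.

Next suppose that $ds^{-1}f=0$. By (b) we have $s_1d=d_1s$ with $s_1\in I$ and $d_1\in D$. Then $d_1f$ vanishes in $\cG_1$, so $td_1f=0$ in $\cG$ for some $t\in I$. Write $td_1=d_2t_2$ by (c). Since $d_2$ is a monomorphism, $t_2f=0$, and so $s^{-1}f=0$. Thus the members of $D$ are monomorphisms in $\cG_1$, which gives the cancellation condition.
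\end{proof}

\subsection{Proposition}\label{prop:three}
Assume \Sw. Then $\cQ$ and $L$ are additive, and every morphism of $\cQ$ has the form $s^{-1}fd^{-1}$. We have $Lf=0$ if and only if some $sfd$ factors through an object of $\cN$.

\begin{proof}
Apply Lemma~\ref{lem:three} to $\cC/[\cN]$. Conditions (a) and (b) hold by \S\ref{diagrams}.
\end{proof}

\subsection{Lemma}\label{lem:retract}
Assume \Sw, and let $Lx$ be a retract of $Ly$.
\begin{enumerate}
\item There is some $\sigma\in\cS$, with source linked to $x$, that factors in $\cC$ through an object linked to $y$.
\item If $y$ lies in a thick subcategory $\cM\supseteq\cN$, then so does $x$.
\end{enumerate}

\begin{proof}
Write $1_{Lx}=(s_2^{-1}gd_2^{-1})(s_1^{-1}fd_1^{-1})$, where the intermediate object is $y$. By \Sw{} we have $s_1d_2=ds$, and the target $w$ of $s$ is linked to $y$. Choose squares $fe=df'$ and $tg=g's$. Then $g'f'$ factors through $w$, and $1_{Lx}=(ts_2)^{-1}g'f'(d_1e)^{-1}$. By Proposition~\ref{prop:three}, some $t'(ts_2d_1e-g'f')e'$ factors through an object $n\in\cN$. So $\sigma=t'ts_2d_1ee'$ factors through $w\oplus n$, which proves (i).

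For (ii), note that membership in $\cM$ is invariant under links. Hence $\sigma$ vanishes in $\cC/[\cM]$. Write $\sigma=d's'$. In $\cC/[\cM]$ the morphism $d'$ is a monomorphism and $s'$ is an epimorphism, so the target of $s'$ is zero there. This target therefore lies in $\cM$, and it is linked to $x$.
\end{proof}

\section{Extriangulations of Verdier quotients}\label{sec:main}

\subsection{}\label{E2}
Let $\xi\in\E^2(x,y)$. The long exact sequences show that the following are equivalent:
\begin{itemize}
\item $\xi=\alpha\beta$ with $\beta\in\E(x,n)$, $\alpha\in\E(n,y)$ and $n\in\cN$;
\item $t\xi=0$ for some $\cN$-inflation $t$;
\item $\xi e=0$ for some $\cN$-deflation $e$.
\end{itemize}
Condition \Etwo{} requires this whenever $x$ or $y$ is in $\cN$. It is self-dual. It may be viewed as a two-sided analogue, in degree two, of Keller's effaceability condition for exact subcategories \cite[\S12]{Kel96}.

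The condition is empty if $\E^2=0$. It also holds if $\cN$ is \emph{biresolving}, meaning that every object admits an inflation into $\cN$ and a deflation from $\cN$. This includes all thick subcategories of triangulated categories. To see it, write $\xi\in\E^2(n,y)$ as $\alpha\beta$, realize $\beta$ by $z\infl m\defl n$, and choose a deflation $n'\defl m$ with $n'\in\cN$. The composite $e\colon n'\defl n$ is an $\cN$-deflation with $\beta e=0$. The other half is dual.

For the rest of this section we assume \Etwo.

\subsection{Lemma}\label{lem:extend}
Let $T$ be an extriangle. Every $\cN$-inflation whose source is one of the three terms of $T$ is a component of a morphism of extriangles $T\to T_1$ whose components are all $\cN$-inflations. The dual statement holds for $\cN$-deflations. Moreover, \Sw{} holds.

\begin{proof}
For the first two terms use \textbf{(D1)} and \textbf{(D2)}. Let $s\colon c\to c_1$ be an $\cN$-inflation with class $\beta\in\E(n,c)$. By \Etwo{} there is $t$ with $t\delta\beta=0$. The long exact sequence of $s$ then gives $\delta_1\in\E(c_1,a_1)$ with
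\begin{equation}\label{eq:lift}
t\delta=\delta_1s.
\end{equation}
Compose the morphisms $(t,g_1,1)$ and $(1,g_2,s)$ provided by \textbf{(D1)} and its dual.

For \Sw, apply this to $s$ and an extriangle with deflation $d$. The first term of $T_1$ lies in $\cN$, so the square on the right of $T\to T_1$ reads $sd=d's'$.
\end{proof}

\subsection{Proposition}\label{prop:bimodule}
There are a biadditive functor $\F$ on $\cQ$ and a natural transformation $\mu\colon\E\to\F(L-,L-)$ with the following properties.
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item Every element of $\F$ has the form $s^{-1}\mu(\delta)d^{-1}$.
\item We have $\mu(\delta)=0$ if and only if $t\delta e=0$ for some $t$ and $e$.
\end{enumerate}

\begin{proof}
Let $\K\subseteq\E$ consist of the $\delta$ with $t\delta e=0$ for some $t$ and $e$. By \textbf{(D1)} and its dual, $\K$ is a subbimodule. An extension is annihilated by its own inflation and by its own deflation, so $\K$ contains $\E(\cN,-)$ and $\E(-,\cN)$. Hence $\E/\K$ is a bimodule over $\cC/[\cN]$. Form the trivial extension
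\[
\cG=(\cC/[\cN])\ltimes(\E/\K).
\]
Its morphisms are pairs $(f,\delta)$, composed by $(g,\varepsilon)(f,\delta)=(gf,g\delta+\varepsilon f)$. We check the hypotheses of Lemma~\ref{lem:three} for the images in $\cG$ of the $\cN$-inflations and the $\cN$-deflations.

For (a), suppose that $\delta s\in\K$, say $t\delta se=0$. Write $se=e's'$ by \Sw. Since $t\delta e's'=0$, the extension $t\delta e'$ is pulled back from the cone of $s'$, and so lies in $\K$. Hence $\delta\in\K$. Together with \S\ref{diagrams}, this shows that $s$ is an epimorphism in $\cG$. The claim for deflations is dual.

For (b), take $(f,\delta)$ and $s$ with the same source. We have $t_1f=f's$ by \textbf{(D1)} and $t_2\delta=\delta_1s$ by \eqref{eq:lift}. By \textbf{(D1)}, the morphisms $t_1$ and $t_2$ have a common left multiple that is an $\cN$-inflation, and this gives the required square. The rest of (b) follows from \textbf{(D1)} and duality. Condition (c) is \Sw.

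Let $\widetilde\cG$ be the localization. The inclusion of $\cC/[\cN]$ in $\cG$ and the projection back induce additive functors $\cQ\to\widetilde\cG\to\cQ$. Let $\F$ be the kernel ideal of the second functor, regarded as a $\cQ$-bimodule through the first. Let $\mu(\delta)$ be the image of $(0,\delta)$. If $s^{-1}(f,\delta)d^{-1}$ lies in $\F$, then $Lf=0$, so $(f,0)$ vanishes in $\widetilde\cG$. This gives \textbf{(F1)}. By Lemma~\ref{lem:three}, $\mu(\delta)=0$ exactly when some $s\delta d$ lies in $\K$, that is, when $\delta\in\K$.
\end{proof}

\subsection{}\label{rectify}
For an extriangle $T$, let $LT$ be its image sequence in $\cQ$ together with the class $\mu(\delta)$. An \emph{$\F$-triangle} is a sequence $a\to b\to c$ in $\cQ$ with an element of $\F(c,a)$, which is isomorphic to some $LT$.

The morphisms $T\to T_1$ of Lemma~\ref{lem:extend} become isomorphisms of $\F$-triangles. This allows us to \emph{rectify} morphisms as follows. Let $\phi=s^{-1}fd^{-1}$ go from a term of $LT$ to a term of $LT'$. Extend $d$ to $T_1\to T$ and $s$ to $T'\to T_1'$. After replacing $T,T'$ by $T_1,T_1'$, the morphism $\phi$ becomes $Lf$. Any morphism from a term of $LT$ to a term of $LT'$ that came from $\cC$ before the replacement still does so afterwards. The same procedure applies when one of the two extriangles is replaced by a single object.

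\subsection{Lemma}\label{lem:realize}
\begin{enumerate}
\item Let two $\F$-triangles have classes $\alpha$ and $\alpha'$, and let $\phi\alpha=\alpha'\psi$. Then $(\phi,\psi)$ extends to a morphism $(\phi,\chi,\psi)$ of $\F$-triangles.
\item The $\F$-triangles satisfy \textbf{(C1)} and its dual.
\item Every $\alpha\in\F(c,a)$ is the class of an $\F$-triangle, unique up to isomorphism of the middle term. Its first morphism can be taken to be the image of an inflation of $\cC$ with source $a$.
\end{enumerate}

\begin{proof}
(i) By \S\ref{rectify} we may assume that the triangles are $LT$ and $LT'$, that $\phi=Lf$, and that $\psi=Lh$. By \textbf{(F2)}, we have $t(f\delta-\delta'h)e=0$ for some $t$ and $e$. Replace $T$ by its pullback along $e$, and $T'$ by its pushout along $t$. By \textbf{(D1)} this does not change $LT$ and $LT'$ up to isomorphism. Now $f\delta=\delta'h$, so $(f,h)$ extends to a morphism $T\to T'$.

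(ii) It suffices to treat $LT$, for which the sequence in \textbf{(C1)} is a complex. Exactness at $\cQ(x,c)$ is the case of (i) in which the first triangle is $0\to x\xrightarrow{1}x$.

Let $\phi\colon x\to b$ satisfy $L(p)\phi=0$. By rectification we may assume that $\phi=Lf$. By Proposition~\ref{prop:three}, some $spfe$ factors through $\cN$. Replacing $f$ by $fe$ and applying Lemma~\ref{lem:extend} to $s$, we may assume that $pf=hl$ with $l\colon x\to n$, $h\colon n\to c$ and $n\in\cN$. The extension $\delta h\in\E(n,a)$ is annihilated by an $\cN$-inflation. After pushing $T$ out along it, we may also assume that $\delta h=0$. Then $h=ph'$ for some $h'$, and $f-h'l$ factors through $i$. Since $L(h'l)=0$, the morphism $Lf$ factors through $Li$. The dual axiom follows by duality.

(iii) Write $\alpha=s^{-1}\mu(\delta)d^{-1}$ and realize $\delta$ by $(i,p)$. Then $(L(is),L(dp))$ is an $\F$-triangle of class $\alpha$, and $is$ is an inflation with source $a$. Given two $\F$-triangles of class $\alpha$, part (i) provides a morphism $(1,\chi,1)$ between them. By (ii) and the four lemma, both $\cQ(-,\chi)$ and $\cQ(\chi,-)$ are surjective. Hence $\chi$ is invertible.
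\end{proof}

\subsection{Theorem}\label{thm:loc}
Let $\cN$ be a thick subcategory of $\cC$ satisfying \Etwo. Then $\F$ and the $\F$-triangles form an extriangulation of $\cQ=\cC/\cN$, and $(L,\mu)$ is an extriangulated functor. Moreover:
\begin{enumerate}
\item Every extriangulated functor out of $\cC$ that annihilates $\cN$ factors uniquely through $(L,\mu)$.
\item For $i\ge1$, every element of $\F^i$ has the form $s^{-1}\mu(\xi)d^{-1}$ with $\xi\in\E^i$.
\item The thick subcategories of $\cQ$ are, as sets of objects, the thick subcategories of $\cC$ containing $\cN$. In particular, $Lx=0$ if and only if $x\in\cN$.
\end{enumerate}

\begin{proof}
Lemma~\ref{lem:realize} gives the realization and \textbf{(C1)}, and \textbf{(C2)} is clear. Axiom \textbf{(C3)} is invariant under isomorphisms of its data. By rectification we may assume that the first triangle is $LT$ and that the morphism is $Lf$. By uniqueness of realizations, we may assume that the second triangle is the image of a realization of $f\delta$. Now apply $L$ to \textbf{(C3)} in $\cC$.

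For \textbf{(C4)}, let $\iota$ and $\iota'$ be composable inflations of $\cQ$. By Lemma~\ref{lem:realize}(iii), we have $\iota=\phi L(j)$ with $j$ an inflation of $\cC$ and $\phi$ invertible. The same lemma, applied to the inflation $\iota'\phi$, gives $\iota'\phi=\phi'L(j')$, where the source of $j'$ is the target of $j$. So $\iota'\iota=\phi'L(j'j)$ is an inflation. The dual axioms follow by duality, and $(L,\mu)$ is extriangulated by construction.

(i) Such a functor, with target $(\cD,\E_\cD)$, inverts $\cS$ and therefore annihilates $\K$. It thus defines a functor $\cG\to\cD\ltimes\E_\cD$, which factors through $\widetilde\cG$. Restricting to $\cQ$ and $\F$ gives a functor and a natural transformation. These send $\F$-triangles to extriangles, since they do so for each $LT$. Uniqueness follows from Proposition~\ref{prop:three} and \textbf{(F1)}.

(ii) The case $i=1$ is \textbf{(F1)}. For $i>1$, write the element as $\alpha\beta$ with $\beta=s^{-1}\mu(\delta)d^{-1}$. By induction, $\alpha s^{-1}=s_1^{-1}\mu(\xi)d_1^{-1}$. The dual of \eqref{eq:lift} gives $\delta e=d_1\delta_1$. Hence $\alpha\beta=s_1^{-1}\mu(\xi\delta_1)(de)^{-1}$.

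(iii) The preimage of a thick subcategory under $L$ is thick and contains $\cN$. Conversely, a thick subcategory $\cM\supseteq\cN$ is closed under retracts in $\cQ$, by Lemma~\ref{lem:retract}. It is then thick in $\cQ$, because every $\F$-triangle is isomorphic to some $LT$.
\end{proof}

\section{Silting reduction}\label{sec:silt}

\subsection{Setup}
Let $\cR$ be a rigid subcategory of $\cC$ and put $\cN=\thick(\cR)$. We no longer assume \Etwo. The subcategory $\cR^\perp$ is closed under extensions and cones, and $\lp\cR$ is closed under extensions and cocones. So $\cZ_\cR$ is extension-closed, the objects of $\cR$ are projective-injective in it, and $\overline\cC_\cR$ is extriangulated with the same extension groups $\E$ \cite[Remark 2.18 and Proposition 3.30]{NP19}.

Let $\cU_{-1}$ be the class of zero objects. Let $\cU_m$ be the class of objects admitting an inflation into an object of $\cR$ with cone in $\cU_{m-1}$. Put $\cU=\bigcup_m\cU_m$, and define $\cV$ dually. Induction on $m$ gives
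\begin{equation}\label{eq:orth}
\E^i(\cU,\cR^\perp)=0=\E^i(\lp\cR,\cV)\qquad(i\ge1).
\end{equation}
In particular $\cU\subseteq\lp\cR$, $\cV\subseteq\cR^\perp$ and $\E^i(\cU,\cV)=0$ for $i\ge1$.

For a subcategory $\cY$, let $\cA(\cY)$ be the class of objects admitting a $\cU$-inflation into an object of $\cY$. Put $\cA=\cA(\cR^\perp)$. Dually, let $\cB$ be the class of objects admitting a $\cV$-deflation from an object of $\lp\cR$.

Parts (i) and (iii) of the next lemma belong to Auslander--Buchweitz approximation theory, and are due to Adachi--Tsukamoto in this setting \cite[\S\S4--5]{AT22}. We include a proof that also handles retracts without complements. By (iii), condition \gCP{} says that $\cA=\cB=\cC$.

\subsection{Lemma}\label{lem:AB}
\begin{enumerate}
\item The class $\cU$ is closed under extensions and cocones.
\item Let $\cY$ be a subcategory with $\cR\subseteq\cY\subseteq\cR^\perp$. If a $\cU$-inflation with source $x$ factors through an object of $\cY$, then $x\in\cA(\cY)$. In particular, $\cA(\cY)$ is closed under retracts.
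\item We have $\cU=\cR^\vee$ and $\cV=\cR^\wedge$. Every $n\in\cN$ admits conflations $n\infl v\defl u$ and $v'\infl u'\defl n$ with $u,u'\in\cU$ and $v,v'\in\cV$.
\end{enumerate}

\begin{proof}
(i) Let $u_1\infl x\defl u_2$ be a conflation with $u_1,u_2\in\cU_m$, and choose inflations $u_j\infl r_j$ with cones in $\cU_{m-1}$. The pushout along $u_1\infl r_1$ splits by \eqref{eq:orth}. We obtain inflations $x\infl r_1\oplus u_2\infl r_1\oplus r_2$ with cones in $\cU_{m-1}$. By induction on $m$, the cone of the composite lies in $\cU_{m-1}$, so $x\in\cU_m$. If instead $x\infl u_1\defl u_2$ is a conflation, then $x\infl u_1\infl r_1$ is a $\cU$-inflation, so $x\in\cU$.

(ii) Let $s=hg\colon x\to x_1$ be the inflation, with $g\colon x\to w$, $w\in\cY$, and cone $u\in\cU_m$. Since $\E(u,w)=0$, we have $g=g's$ for some $g'$. Then $(1-hg')s=0$, so $1-hg'$ factors through $u$. Thus $x_1$ is a retract of $w\oplus u$. If $m\le0$, then $x_1\in\cY$ and we are done. Otherwise, push an inflation $w\oplus u\infl w\oplus r$ with cone in $\cU_{m-1}$ out along the retraction onto $x_1$. The result is an inflation with source $x_1$ and cone in $\cU_{m-1}$ that factors through $w\oplus r$. By induction $x_1\in\cA(\cY)$, and hence $x\in\cA(\cY)$. The last claim follows in the same way, by pushing out along a retraction.

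(iii) The class $\cU=\cA(\cR)$ is closed under retracts by (ii), so $\cU=\cR^\vee$ by (i). Dually $\cV=\cR^\wedge$. Put $\cW=\cA(\cV)$. Given $x\infl v\defl u$, pull a conflation $v'\infl r\defl v$ back along $x\infl v$. This gives $v'\infl u'\defl x$, where $u'\infl r$ has cone $u$, so that $u'\in\cU$. With the dual argument, we see that the two kinds of conflation in (iii) exist for the same objects. Since $\cW$ contains $\cR$ and is closed under retracts, it remains to prove closure under extensions and cocones. Closure under cones is then dual.

Let $x\infl y\defl z$ have class $\delta$. Suppose that $t\colon x\infl v$ and $s\colon z\infl v'$ are $\cU$-inflations into $\cV$. Since $\E^2(\cU,\cV)=0$, we have $t\delta=\delta_1s$ with $\delta_1\in\E(v',v)$. By \textbf{(D1)} and its dual, there is a $\cU$-inflation from $y$ to the middle term of $\delta_1$, which lies in $\cV$.

Suppose instead that $y,z\in\cW$. Choose a $\cU$-inflation $y\infl v$. By \textbf{(D2)} there is a conflation $x\infl v\defl z'$, where $z'$ is an extension of an object of $\cU$ by $z$. So $z'\in\cW$, and there is a $\cV$-deflation $u'\defl z'$. Pulling back along it gives $x\infl v''\defl u'$, where $v''\defl v$ is a $\cV$-deflation. Hence $v''\in\cV$ and $x\in\cW$.
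\end{proof}

\subsection{Lemma}\label{lem:factor}
\begin{enumerate}
\item Every $\sigma\in\cS$ is of the form $ds$ with $s$ a $\cU$-inflation and $d$ a $\cV$-deflation. In particular, \Sw{} holds.
\item Let $\sigma\colon w\to y$ be in $\cS$, with $w\in\cR^\perp$. There is a $\cU$-inflation $t\colon y\to y'$ with $y'\in\cR^\perp$, such that $t\sigma$ is the restriction to $w$ of a $\cV$-deflation $w\oplus r\defl y'$ with $r\in\cR$.
\item Membership in $\cA$ is invariant under links.
\item If $n\in\cN$ and $y\in\cA$, then every $\xi\in\E^2(n,y)$ is annihilated by an $\cN$-inflation. Consequently \gCP{} implies \Etwo.
\end{enumerate}

\begin{proof}
(i) Given an $\cN$-inflation with cone $n$, pull its extriangle back along a $\cV$-deflation $u\defl n$. By the dual of \textbf{(D1)}, this gives the required factorization. The case of an $\cN$-deflation is dual. It remains to rewrite $sd$, where $s$ is a $\cU$-inflation and $d$ is a $\cV$-deflation with class $\delta$. Since $\E^2(\cU,\cV)=0$, we have $\delta=\delta_1s$. The morphism $(1,s',s)$ given by the dual of \textbf{(D1)} shows that $sd=d's'$, where $s'$ has the same cone as $s$ and $d'$ has the same cocone as $d$.

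(ii) Write $\sigma=ds$ as in (i). By \eqref{eq:orth}, $s$ is a split inflation $w\to w\oplus u$. Choose a $\cU$-inflation $u\infl r$, and push $w\oplus u\infl w\oplus r$ out along $d$. By \textbf{(D1)}, we obtain $t$ and a $\cV$-deflation $w\oplus r\defl y'$. We have $y'\in\cR^\perp$ because $\cR^\perp$ is closed under cones.

(iii) Let $\sigma\colon x\to y$ be an $\cN$-inflation or an $\cN$-deflation. If $y\in\cA$, then there is a morphism in $\cS$ from $x$ to an object of $\cR^\perp$. Factor it as $ds$ by (i). The target of $s$ lies in $\cR^\perp$ by closure under extensions, so $x\in\cA$. If $x\in\cA$, push a $\cU$-inflation $x\infl w$ with $w\in\cR^\perp$ out along $\sigma$. We get a $\cU$-inflation $y\infl y_1$ and a morphism $w\to y_1$ in $\cS$. By (ii), $y\in\cA$.

(iv) Take a $\cU$-inflation $t\colon y\infl w$ with $w\in\cR^\perp$, and a $\cV$-deflation $e\colon u\defl n$. Then $t\xi e\in\E^2(u,w)=0$. By \S\ref{E2}, $t\xi$ is annihilated by an $\cN$-inflation, and hence so is $\xi$. The last claim follows from this and its dual.
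\end{proof}

\subsection{Proposition}\label{prop:hom}
Let $x\in\lp\cR$ and $y\in\cR^\perp$.
\begin{enumerate}
\item The functor $L$ induces a bijection $\cC(x,y)/[\cR](x,y)\to\cQ(x,y)$.
\item If \Etwo{} holds, then $\mu\colon\E(x,y)\to\F(x,y)$ is bijective.
\item If \gCP{} holds, then $\mu\colon\E^i(x,y)\to\F^i(x,y)$ is bijective for all $i\ge1$.
\end{enumerate}

\begin{proof}
By \eqref{eq:orth}, a morphism $x\to n$ with $n\in\cN$ lifts along a $\cV$-deflation $u\defl n$, and a morphism $u\to y$ extends along a $\cU$-inflation $u\infl r$. Hence $[\cN](x,y)=[\cR](x,y)$.

Let $M$ be either of the bimodules $(\cC/[\cN])(-,-)$ and $\E$. Let $s$ have source $y$, and let $d$ have target $x$. Lemma~\ref{lem:factor}(ii) and its dual provide $ts\colon y\to y'$ and $de\colon x'\to x$ with $x'\in\lp\cR$. We claim that
\begin{equation}\label{eq:cofinal}
M(x,y)\longrightarrow M(x',y'),\qquad m\longmapsto ts\,m\,de,
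\end{equation}
is bijective. The map $M(x',y)\to M(x',y\oplus r)$ is bijective. So is the map $M(x',y\oplus r)\to M(x',y')$ induced by the $\cV$-deflation of that lemma. For $M=\E$, this holds because $\E(x',\cV)=0=\E^2(x',\cV)$. For morphisms, the map is onto because $\E(x',\cV)=0$, and injective by \S\ref{diagrams}. Dually, $M(x,y)\to M(x',y)$ is bijective, which proves the claim.

A fraction $s^{-1}md^{-1}$ equals $(ts)^{-1}(tme)(de)^{-1}$, so it comes from $M(x,y)$ by the surjectivity of \eqref{eq:cofinal}. If $m\in M(x,y)$ satisfies $smd=0$, then $m=0$ by the injectivity of \eqref{eq:cofinal}. Thus (i) follows from Proposition~\ref{prop:three}, and (ii) from Proposition~\ref{prop:bimodule}.

For (iii), first note that
\begin{equation}\label{eq:dense}
\text{every object of $\cA\cap\cB$ is linked to an object of $\cZ_\cR$.}
\end{equation}
Indeed, take a $\cV$-deflation onto it from some $w'\in\lp\cR$. By Lemma~\ref{lem:factor}(iii), there is a conflation $w'\infl z\defl u$ with $z\in\cR^\perp$ and $u\in\cU$. Closure under extensions gives $z\in\lp\cR$.

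We argue by induction on $i$, starting from (ii). An element of $\F^{i+1}(x,y)$ is a product of elements of $\F(x,z)$ and $\F^i(z,y)$. By \eqref{eq:dense} we may take $z\in\cZ_\cR$, and then both factors are in the image of $\mu$. This proves surjectivity.

Let $\mu(\eta\theta)=0$ with $\theta\in\E(x,z)$ and $\eta\in\E^i(z,y)$. Since $\E^2(x,\cV)=0$, the extension $\theta$ lifts along a $\cV$-deflation onto $z$ from $\lp\cR$. So we may assume that $z\in\lp\cR$. Realize $\theta$ by $z\xrightarrow{j}b\to x$, so that $b\in\lp\cR$. The long exact sequence in $\cQ$ gives $\mu(\eta)=\zeta L(j)$ with $\zeta\in\F^i(b,y)$. By induction, $\zeta=\mu(\eta')$ and $\eta=\eta'j$ for some $\eta'$. Hence $\eta\theta=\eta'j\theta=0$.
\end{proof}

\subsection{Theorem}\label{thm:silt}
Let $\cR$ be a rigid subcategory of an extriangulated category $\cC$.
\begin{enumerate}
\item The functor $\Phi\colon\overline\cC_\cR\to\cC/\thick(\cR)$ is fully faithful. Its essential image is $\cA\cap\cB$, and is closed under retracts. In particular, $\Phi$ is an equivalence if and only if \gCP{} holds.
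\item If \gCP{} holds, then $\Phi$ is an extriangulated equivalence. The functor $L$ induces a bijection $\rigid_\cR(\cC)\to\rigid(\cC/\thick(\cR))$, which restricts to a poset isomorphism $\silt_\cR(\cC)\to\silt(\cC/\thick(\cR))$.
\item If $\silt_\cR(\cC)\ne\emptyset$, then the ideal quotient functor induces a bijection $\rigid_\cR(\cC)\to\rigid(\overline\cC_\cR)$, which restricts to a poset isomorphism $\silt_\cR(\cC)\to\silt(\overline\cC_\cR)$.
\end{enumerate}

\begin{proof}
Write $\cZ=\cZ_\cR$.

(i) Full faithfulness is Proposition~\ref{prop:hom}(i), and the essential image contains $\cA\cap\cB$ by \eqref{eq:dense}. Conversely, let $Lx$ be a retract of $Lz$ with $z\in\cZ$. By Lemmas~\ref{lem:retract}(i) and \ref{lem:factor}(iii), there is some $\sigma\in\cS$, with source $x'$ linked to $x$, that factors through an object $y\in\cA$. Push a $\cU$-inflation $y\infl w$ with $w\in\cR^\perp$ out along the second factor of $\sigma$. This gives $t$ such that $t\sigma$ factors through $w$. Write $t\sigma=ds$ as in Lemma~\ref{lem:factor}(i). By the dual of \textbf{(D3)}, the $\cU$-inflation $s$ factors through an extension of $w$ by an object of $\cV$, and this extension lies in $\cR^\perp$. Lemma~\ref{lem:AB}(ii) gives $x'\in\cA$, and hence $x\in\cA$. Dually, $x\in\cB$.

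(ii) By Lemma~\ref{lem:factor}(iv) and Theorem~\ref{thm:loc}, the quotient $\cQ$ is extriangulated. The pair $(\Phi,\mu)$ is an extriangulated equivalence by (i) and Proposition~\ref{prop:hom}(ii).

An object is a retract of $z$ in $\overline\cC_\cR$ exactly when it is a retract of some $z\oplus r$ in $\cZ$. So the subcategories of $\cZ$ containing $\cR$ correspond bijectively to the subcategories of $\overline\cC_\cR\simeq\cQ$. Every member of $\rigid_\cR(\cC)$ is contained in $\cZ$. By Proposition~\ref{prop:hom}(iii), the correspondence preserves and reflects rigidity and the relation $\cT'\subseteq\cT^\perp$. By Theorem~\ref{thm:loc}(iii), it preserves and reflects thick generation.

(iii) As the objects of $\cR$ are projective-injective in $\cZ$, the subcategory $\cR$ is rigid in $\cZ$ and trivially satisfies \gCP{} there. By (ii), the assertion holds with $\cZ$ in place of $\cC$. It remains to compare $\cZ$ with $\cC$. We write $\E^i_\cZ$ for the higher extensions of $\cZ$.

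Let $\cT\in\silt_\cR(\cC)$ and $z\in\cZ$. Lemma~\ref{lem:AB}, applied to $\cT$, gives a conflation
\begin{equation}\label{eq:T}
v\infl u\defl z\qquad(u\in\cT^\vee\subseteq\lp\cR,\quad v\in\cT^\wedge\subseteq\cR^\perp).
\end{equation}
Then $u\in\cR^\perp$ by closure under extensions, and $v\in\lp\cR$ by closure under cocones. So \eqref{eq:T} lies in $\cZ$. For the same reasons, a finite $\cT$-coresolution of $u$ and a finite $\cT$-resolution of $v$ consist of conflations in $\cZ$. Hence $\thick_\cZ(\cT)=\cZ$.

We show by induction on $i\ge1$ that $\E^i_\cZ(u_0,\cT)=0$ for all $u_0\in\cT^\vee\cap\cZ$. This is clear for $i=1$. For $i>1$, write an element as $\eta\theta$ with $\theta\in\E(u_0,z)$ and $z\in\cZ$. Since $\E^2(u_0,v)=0$, the extension $\theta$ lifts along the deflation in \eqref{eq:T}. The product of $\eta$ with that deflation vanishes by induction, so $\eta\theta=0$.

The comparison map $\E^i_\cZ(x,y)\to\E^i(x,y)$ is therefore bijective for $x,y\in\cT$ and all $i$. It is always bijective for $i\le1$. By the five lemma, for either variable fixed, the objects for which it is bijective in all degrees form a thick subcategory of $\cZ$. So it is bijective for all $x,y\in\cZ$ and all $i$.

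It follows that $\rigid_\cR(\cC)=\rigid_\cR(\cZ)$, and that the order relations agree. We have shown that every member of $\silt_\cR(\cC)$ generates $\cZ$. Conversely, if $\cT'$ generates $\cZ$, then $\thick_\cC(\cT')$ contains $\cZ\supseteq\cT$, and so equals $\cC$.
\end{proof}

\subsection{}
Under \gCP{} and with enough projectives or injectives, the equivalence and the bijections in (ii) are due to Børve \cite{Bor24}, building on Ogawa \cite{Oga22}. The two-step replacement in \eqref{eq:dense} is adapted from their arguments. For triangulated $\cC$, the full faithfulness in (i) is essentially the argument of Iyama--Yang \cite{IY18,IY20}. Bijections like those in (iii) appear under further hypotheses in \cite{LZZZ21,PZ24}.

The hypothesis in (iii) cannot be dropped. Let $\cC=\fmod(\Lambda)$ and $\cR=\add(\Lambda)$, where $\Lambda=k[X,Y]/(X,Y)^2$. The minimal syzygy of a non-free module is non-zero and semisimple, and $\Ext^1(k,\Lambda)\ne0$. Hence $\cZ_\cR=\cR=\thick(\cR)$. So $\silt_\cR(\cC)$ is empty, while $\overline\cC_\cR=0$ has one silting subcategory.

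We close this section by showing that \Etwo{} is exactly what the construction of \S\ref{sec:main} needs in the rigid case.

\subsection{Proposition}\label{prop:converse}
The quotient $\cC/\thick(\cR)$ has an extriangulation $\F$, with an extriangulated functor $(L,\mu)$ satisfying \textbf{(F1)} and \textbf{(F2)}, if and only if $\thick(\cR)$ satisfies \Etwo.

\begin{proof}
One direction is Theorem~\ref{thm:loc}. For the other, let $n\in\cN$ and $\xi=\alpha\beta\in\E^2(n,a)$, where $\beta$ is realized by $c\xrightarrow{s}c_1\to n$. By \textbf{(F1)}, we have $\mu(\alpha)s^{-1}=t^{-1}\mu(\delta)d^{-1}$. The dual of \textbf{(D2)} gives a morphism $(d',d,1)$ into this extriangle from one with inflation $s'$ and class $\beta'$. Thus $sd'=ds'$ and $d'\beta'=\beta$.

Now $\mu(t\alpha d'-\delta s')=0$, so some $t'(t\alpha d'-\delta s')e$ vanishes by \textbf{(F2)}. Hence $t'(t\alpha d'-\delta s')=g\eta$ for some morphism $g$, where $\eta$ is the class of $e$. Multiplying by $\beta'$ gives $t't\xi=g\eta\beta'$. Here $\eta\beta'\in\E^2(n,n')$ with $n'\in\cN\subseteq\cA$. By Lemma~\ref{lem:factor}(iv) and \S\ref{E2}, the element $\eta\beta'$ is a product through an object of $\cN$, and hence so is $t't\xi$. Therefore $\xi$ is annihilated by an $\cN$-inflation. The other half of \Etwo{} is dual.
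\end{proof}

\section{Hereditary and 0-Auslander categories}\label{sec:her}

\subsection{}\label{0Aus}
An extriangulated category is \emph{hereditary} if $\E^2=0$. It is \emph{0-Auslander} if moreover it has enough projectives and every projective admits an inflation into a projective-injective object. This notion is self-dual \cite[Propositions 2.1 and 3.6]{GNP23}. Every object of such a category has a projective resolution and an injective coresolution of length one. So the projectives and the injectives each form a silting subcategory.

We use Bongartz completions, defined in \cite[\S5.12]{Bor24}, only through the following characterization \cite[Theorem 6.9]{Bor24}. A rigid subcategory $\cR$ of a 0-Auslander category admits them if and only if every object admits conflations \eqref{eq:gCP} with $u,v\in\cR$.

\subsection{Theorem}\label{thm:her}
Let $\cC$ be a hereditary extriangulated category.
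\begin{enumerate}
\item For every thick subcategory $\cN$, the quotient $\cC/\cN$ is a hereditary extriangulated category. The functor $L$ is extriangulated and preserves projectives and injectives.
\item If $\cC$ is 0-Auslander, then so is $\cC/\cN$, for every thick subcategory $\cN$.
\item If $\cC$ is 0-Auslander and $\cR$ is rigid, then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cR$ admits Bongartz completions.
\item $\cR$ satisfies \gCP.
\item $\Phi$ is an equivalence.
\item $L$ induces a bijection $\rigid_\cR(\cC)\to\rigid(\cC/\thick(\cR))$.
\item $L$ induces a bijection $\silt_\cR(\cC)\to\silt(\cC/\thick(\cR))$.
\end{enumerate}
\end{enumerate}

\begin{proof}
(i) Condition \Etwo{} is empty, so Theorem~\ref{thm:loc} applies, and its part (ii) gives $\F^2=0$. Let $p$ be projective, and consider $s^{-1}\mu(\delta)d^{-1}\in\F(p,a)$. The deflation $d$ has a section $j$, so $\mu(\delta)d^{-1}=\mu(\delta j)=0$. Thus $Lp$ is projective. The case of injectives is dual.

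(ii) By (i), the quotient is hereditary and has enough projectives. Let $x$ be projective in $\cC/\cN$. Choose a conflation $x'\infl p\defl x$ in $\cC$ with $p$ projective. Its image splits, so there is an inflation $x\infl Lp$. Compose this with the image of an inflation from $p$ into a projective-injective object.

(iii) By heredity, the target of a deflation with source in $\cR^\perp$ lies in $\cR^\perp$. So the object $u$ in \eqref{eq:gCP} lies in $\cU\cap\cR^\perp$. This intersection is $\cR$, since a $\cU$-inflation $u\infl r$ splits by \eqref{eq:orth}. Dually $v\in\cR$. Hence (a) and (b) are equivalent by \S\ref{0Aus}. By Theorem~\ref{thm:silt}, (b) is equivalent to (c) and implies (d) and (e).

Assume (d) or (e). By (ii), the projectives of the quotient form a silting subcategory, which then comes from a subcategory of $\cZ_\cR$. By (i) and Theorem~\ref{thm:silt}(i), every projective of $\cC$ lies in $\cA$. Given $x\in\cC$, take a deflation $p\defl x$ with $p$ projective, and a $\cU$-inflation $p\infl w$ with $w\in\cR^\perp$. By \textbf{(D1)}, we get a $\cU$-inflation $x\infl w'$ and a deflation $w\defl w'$. So $w'\in\cR^\perp$ and $x\in\cA$. The dual argument with injectives gives $\cB=\cC$, and (b) follows.
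\end{proof}

\subsection{Example}
Let $\Lambda$ be the path algebra of a quiver with two vertices and infinitely many parallel arrows. Let $\cC$ be the 0-Auslander category of two-term complexes of finitely generated projective modules, up to homotopy. Let $p$ and $p'$ be the indecomposable projectives, labelled so that $\Hom(p,p')$ is infinite-dimensional, and put $\cR=\add(\Sigma p)$. A conflation $p'\infl w\defl r$ with $w\in\cR^\perp$ and $r\in\cR$ would make $\E(\Sigma p,p')=\Hom(p,p')$ a quotient of the finite-dimensional space $\cC(\Sigma p,r)$. So $\cR$ does not admit Bongartz completions, and $\Phi$ is not dense. Nevertheless $\cC/\thick(\cR)$ is 0-Auslander.

\subsection{Example}\label{eg:A3}
For a linearly oriented quiver $1\to2\to\cdots$, write $[i,j]$ for the interval representation with top at $i$ and socle at $j$. The space $\Hom([i,j],[i',j'])$ is one-dimensional if $i'\le i\le j'\le j$, and zero otherwise.

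Let $\cC$ be the category of finite-dimensional representations of $1\to2\to3$. Let $r$ be the projective $[2,3]$, and put $\cN=\add(r)$. Consider the surjections $d\colon[1,3]\to[1,1]$ and $f\colon[1,3]\to[1,2]$. By Proposition~\ref{prop:hom}(i), the morphism $fd^{-1}\colon[1,1]\to[1,2]$ is non-zero in $\cC/\cN$.

Every $\cN$-inflation splits. Looking at vertex $3$ shows that every monomorphism $r^m\to[1,2]\oplus r^l$ splits too. So a morphism in $\cS$ with source $[1,2]$ has a target of the form $[1,2]\oplus r^l$, and such an object receives no non-zero morphism from $[1,1]$. Thus $fd^{-1}$ is not a left fraction. The image of $\cS$ in $\cC/[\cN]$ is therefore not a multiplicative system, and \cite[Theorem 3.5]{NOS22} does not apply.

\section{A Verdier quotient with no extriangulation}\label{sec:counter}

\subsection{Theorem}\label{thm:counter}
Let $\cC=\fmod(\Lambda)$ be the category of finite-dimensional representations of the quiver $1\to2\to3\to4$ bound by the path of length three, and let $r=[1,2]$. Then $\Lambda$ has global dimension two, and $\cR=\add(r)$ is rigid, thick, and contained in a silting subcategory. The quotient $\cQ=\cC/\cR$ has no weak extriangulation for which $L$ sends conflations to conflations.

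\begin{proof}
The indecomposable modules are the intervals other than $[1,4]$. The simple module $[1,1]$ has projective dimension two, and the other simple modules have projective dimension at most one. The module $r$ is injective and has endomorphism ring $k$. So $\cR$ is rigid and thick, and it is contained in the silting subcategory of injective modules.

The projective cover $[3,3]\infl[1,3]\defl r$ shows that the only indecomposables $y$ with $\Ext^1(r,y)\ne0$ are $[3,3]$ and $[2,3]$. This conflation and the conflation $[2,3]\infl[1,3]\oplus[2,2]\defl r$ give isomorphisms $[3,3]\cong[1,3]$ and $[2,3]\cong[1,3]\oplus[2,2]$ in $\cQ$. Hence every object of $\cQ$ is isomorphic to a direct sum of copies of
\begin{equation}\label{eq:six}
[4,4],\quad[3,4],\quad[2,4],\quad[1,3],\quad[2,2],\quad[1,1].
\end{equation}
All $\cR$-deflations split, and so do all $\cR$-inflations whose source is in \eqref{eq:six}. By Lemma~\ref{lem:factor}(i) and Proposition~\ref{prop:three}, the morphisms in $\cQ$ between these six objects are therefore those of $\cC/[\cR]$.

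Choose non-zero morphisms
\[
f\colon[3,4]\to[1,3],\qquad g\colon[2,4]\to[1,3],\qquad h\colon[2,4]\to[2,2].
\]
They remain non-zero in $\cQ$, because $r$ has no non-zero morphism to $[1,3]$ or to $[2,2]$.

Suppose that $\cQ$ has a weak extriangulation as in the statement. The morphism $f$ is the surjection $[3,4]\to[3,3]$ followed by the $\cR$-inflation $[3,3]\to[1,3]$. So it is a deflation in $\cQ$. By the dual of \textbf{(C3)}, there is a conflation
\[
z\xrightarrow{\ \binom{\alpha}{\beta}\ }[2,4]\oplus[3,4]\xrightarrow{\ (g\ f)\ }[1,3]
\]
in $\cQ$, and we may take $z$ to be a direct sum of objects from \eqref{eq:six}.

We claim that $h\alpha=0$. Only the summands $[2,2]$ and $[2,4]$ admit non-zero morphisms to $[2,2]$. On a summand $[2,2]$ we have $\alpha=0$, since $\Hom([2,2],[2,4])=0$. On a summand $[2,4]$ we have $\beta=0$, since $\Hom([2,4],[3,4])=0$. There $\alpha$ is a scalar with $g\alpha=0$, so again $\alpha=0$. This proves the claim.

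By the dual of \textbf{(C1)}, the morphism $(h\ 0)$ factors through $[1,3]$. But $\Hom([1,3],[2,2])=0$, so $h=0$ in $\cQ$, which is a contradiction.
\end{proof}

\subsection{}
In this example $\cC$ is abelian and Hom-finite, it has enough projectives and injectives, and $\cR$ is functorially finite. So none of these properties can replace \Etwo. The example also shows that the weak extriangulation of a general Verdier quotient, mentioned in \cite[\S4.3]{Bor24}, needs additional hypotheses if it is to be compatible with $L$. The embedding and the bijections of Theorem~\ref{thm:silt}(i) and (iii) still hold here.

\section{Future work}

\subsection{}
We have not characterized the thick subcategories whose Verdier quotient admits \emph{some} compatible extriangulation. Proposition~\ref{prop:converse} concerns only extriangulations satisfying \textbf{(F1)} and \textbf{(F2)}, and others exist. For the quiver $1\to2\to3$ bound by the path of length two, the Serre subcategory $\add[1,1]$ has an abelian quotient. It fails \Etwo, because $\Ext^2([1,1],[3,3])\ne0$ while $\Ext^1([1,1],[1,1])=0$. A criterion covering both \Etwo{} and the percolating subcategories of \cite{NOS22} remains to be found.

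\end{document}
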